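\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Liouville theorems for convex functionals]{Liouville theorems and Lipschitz type estimates for general convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar minimizers of $\int f(Du)$, where $f$ is an arbitrary finite convex function on $\R^n$. We show that all entire minimizers of growth $O(|x|^\alpha)$, $\alpha<1$, are constant if and only if $f$ is not affine on any segment issuing from the origin. No smoothness, ellipticity or growth condition is imposed on $f$, and minimizers of bounded variation are allowed. We also obtain the corresponding characterization for monotone equations in divergence form. The proofs rely on comparing a solution with its translates and averaging over the step.
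\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Little is known about entire minimizers of a convex functional once ellipticity and growth conditions are dropped. In this paper, we determine in every dimension the convex integrands $f:\R^n\to\R$ for which the Liouville theorem holds for scalar minimizers of
\begin{equation}\label{eq:functional}
\int f(Du).
\end{equation}
In particular, we show that strict convexity alone is enough. As far as we know, this was open for $n\ge3$, even for bounded minimizers.

Liouville theorems are usually derived from regularity estimates. For uniformly elliptic equations and equations of $p$-Laplace type, they follow from the Harnack inequalities of Moser \cite{moser61} and Serrin \cite{serrin64}. For the minimal surface equation one can use the gradient bound of Bombieri, De Giorgi and Miranda \cite{bombieridm69}. If $f$ is smooth and $D^2f(0)>0$, then the small perturbation theorem of Savin \cite{savin07} applies to the blow-downs of a continuous solution of sublinear growth, whatever the behavior of $f$ at infinity. Gradient bounds are also available for some special degenerate structures, see for example Bousquet and Brasco \cite{bousquetb20}.

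For a general convex integrand there is no such theory. The examples of Giaquinta \cite{giaquinta87} and Marcellini \cite{marcellini91} show that minimizers may be locally unbounded. The $C^1$ regularity of Lipschitz minimizers of degenerate functionals has been studied by De Silva and Savin \cite{desilvas10} and by Colombo and Figalli \cite{colombof14}, and Mooney \cite{mooney20} showed that it can fail for strictly convex $f$. We refer to \cite{mooney21} for a survey.

The plane is special. There, Liouville theorems without uniform ellipticity go back to Bernstein \cite{bernstein27}. The result closest to ours is due to Bildhauer and Fuchs \cite{bildhauerf26}, see also \cite{bildhauerf22}. They proved that if $f$ is strictly convex and of linear growth, then bounded entire $BV$ minimizers on $\R^2$ are constant. Their result also covers vector valued maps, which we do not consider.

Here the dimension and the growth of $f$ are arbitrary, and our only assumption is that
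\begin{equation}\label{eq:N}
\text{there is no $\xi\neq0$ such that $f$ is affine on the segment $[0,\xi]$.}
\end{equation}
In our main result, Theorem \ref{thm:liouville}, we show that under \eqref{eq:N} an entire minimizer of growth $O(|x|^\alpha)$, $\alpha<1$, is constant. If \eqref{eq:N} fails, then there are smooth bounded nonconstant minimizers. Linear functions show that the range of $\alpha$ is optimal. In Theorem \ref{thm:pde} we prove the corresponding characterization for the equation $\dive A(\nabla u)=0$, where the field $A$ is only continuous and monotone.

Both results follow from a local estimate, Theorem \ref{thm:flat}. It states that if $|u|\le\eps$ in the unit ball, then the energy carried by the set $\{|Du|>\tau\}$ in a smaller ball decays faster than any power of $\eps$. The key idea is to let $u$ exchange a small part of its gradient with all of its translates by steps of size $\rho$, but only where the difference quotient exceeds a threshold. By symmetry the exchanged energies cancel. What remains is a gain from convexity and a localization error, which is of order $\rho$ times the energy of a set $\{|Du|>\tau'\}$. Every steep point has a step size $\rho\le C\eps$ at which it is paired with many almost flat points, and \eqref{eq:N} gives a definite gain for such pairs. Summing over the step sizes we win a factor $\eps$. Since this is repeated only finitely many times, no modulus of convexity is needed.

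Comparison with translates is classical in the Hilbert--Haar theory, see for example \cite{clarke05, bousquetmt08}, where it is used to carry boundary regularity into the domain. We also use the level set argument of Stampacchia \cite{stampacchia65} and the Lipschitz truncation of Acerbi and Fusco \cite{acerbif84}. For minimizers we work only with competitors, so the validity of the Euler--Lagrange equation plays no role.

\section{Minimizers of convex functionals}\label{sec:prelim}

Let $\Omega\subset\R^n$ be open. We denote by $B_r(x)$ the open ball of radius $r$ centered at $x$, write $B_r=B_r(0)$, and denote the Lebesgue measure of $E$ by $|E|$. For $u\in BV_{\rm loc}(\Omega)$ we write $Du=\nabla u\,dx+D^su$, where $D^su$ is the singular part. The constants $c_n$ and $C_n$ depend only on $n$.

\subsection{Definitions}

Let $f:\R^n\to\R$ be convex, and let $f^\infty(\xi)=\lim_{t\to\infty}f(t\xi)/t$, which may be $+\infty$. We define the measure
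$$
f(Du):=f(\nabla u)\,dx+f^\infty(D^su),\qquad f^\infty(D^su):=f^\infty\Big(\frac{dD^su}{d|D^su|}\Big)|D^su|.
$$
Let $X$ be either $W^{1,1}_{\rm loc}(\Omega)$ or $BV_{\rm loc}(\Omega)$. We call $u\in X$ a \emph{minimizer} in $\Omega$ if $f(Du)$ is locally finite and
$$
f(Du)(K)\le f(Dv)(K)
$$
whenever $K\subset\Omega$ is compact, $v\in X$, and $v=u$ almost everywhere outside $K$. If $\Omega=\R^n$, the minimizer is called \emph{entire}. The results hold for both choices of $X$, and a reader interested only in Sobolev minimizers may set $D^su=0$ throughout.

Subtracting an affine function from $f$ does not change the minimizers or the condition \eqref{eq:N}. Thus we assume that $f\ge f(0)=0$, and we set
$$
F(t):=\max_{|\xi|\le t}f(\xi).
$$
For $\tau>0$ we define the \emph{excess} of $u$ as the measure
$$
e_\tau:=\big(f(\nabla u)+|\nabla u|\big)\chi_{\{|\nabla u|>\tau\}}\,dx+f^\infty(D^su)+|D^su|.
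$$
It satisfies
\begin{equation}\label{eq:split}
|Du|\le\tau\,dx+e_\tau\qquad\text{and}\qquad f(Du)\le F(\tau)\,dx+e_\tau.
\end{equation}
If $u$ is a minimizer, then so is $u(z+rx)/r$, and its excess in $B_1$ equals $r^{-n}e_\tau(B_r(z))$.

Let $u\in BV_{\rm loc}(\Omega)$ be bounded, and let $u^\wedge$ and $u^\vee$ be its approximate lower and upper limits. For $t\in[0,1]$ we set $u^t=(1-t)u^\wedge+tu^\vee$. These Borel functions agree with $u$ almost everywhere. For $\Phi\in C^1(\R)$, the chain rule \cite[Theorem 3.96]{ambrosiofp00} reads as
\begin{equation}\label{eq:chain}
D\Phi(u)=\Big(\int_0^1\Phi'(u^t)\,dt\Big)Du.
\end{equation}
By approximation, \eqref{eq:chain} also holds for $\Phi(s)=s_+$ with $\Phi'=\chi_{(0,\infty)}$.

\subsection{Convexity and comparison}

The assumption \eqref{eq:N} enters only through the following lemma.

\begin{lemma}\label{lem:convex}
Assume \eqref{eq:N}, and let $\tau\in(0,1]$. There exist $\delta\in(0,\tau/2]$ and $c>0$ such that if $|\zeta|\le\delta$ and $q\in\partial f(\zeta)$, then
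\begin{align}
f(\xi)-f(\zeta)-q\cdot(\xi-\zeta)&\ge c\,(f(\xi)+|\xi|)&&\text{for }|\xi|\ge\tau,\label{eq:gain}\\
f^\infty(\xi)-q\cdot\xi&\ge c\,(f^\infty(\xi)+|\xi|)&&\text{for }\xi\in\R^n.\label{eq:gain-sing}
\end{align}
In particular, $c\,e_\tau\le f(Du)$.
\end{lemma}

\begin{proof}
Denote the left hand side of \eqref{eq:gain} by $G(\xi)$. The function $G$ is convex and nonnegative, and $G(\zeta)=0$. We claim that there are $\delta\le\tau/2$ and $m>0$ such that $G\ge m$ on $\partial B_\tau$ for all admissible $\zeta$ and $q$. Otherwise, by compactness, we find $q\in\partial f(0)$ and $\xi\in\partial B_\tau$ with $f(\xi)=q\cdot\xi$. Then $f(t\xi)=tq\cdot\xi$ for $t\in[0,1]$, contrary to \eqref{eq:N}.

If $|\xi|\ge\tau$, then the segment $[\zeta,\xi]$ meets $\partial B_\tau$ at a point $\xi'$, and by convexity
$$
G(\xi)\ge\frac{|\xi-\zeta|}{|\xi'-\zeta|}\,G(\xi')\ge\frac{m}{4\tau}|\xi|.
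$$
Since $f(\zeta)-q\cdot\zeta\le f(0)=0$, we also have $f(\xi)\le G(\xi)+|q||\xi|$, and $|q|$ is bounded by the Lipschitz constant of $f$ in $B_1$. This proves \eqref{eq:gain}. We get \eqref{eq:gain-sing} by applying \eqref{eq:gain} to $t\xi$, dividing by $t$ and letting $t\to\infty$. The last claim is the case $\zeta=q=0$.
\end{proof}

Next we show that a minimizer cannot rise above a slowly varying function without being almost flat on a large set.

\begin{lemma}\label{lem:comparison}
Assume \eqref{eq:N}, and let $\delta\in(0,1]$. There exists $a\in(0,\delta/8]$ with the following property. Let $u$ be a bounded minimizer in $\Omega$, and let $\varphi$ be $a$-Lipschitz. Let $w$ be either $(u-\varphi)_+$ or $(\varphi-u)_+$, assume that $w$ has compact support in $\Omega$, and set $E=\{w>0\}$. Then
\begin{enumerate}[(i)]
\item $e_{\delta/4}(U)\le|E|$ for every open set $U$ on which $w$ is bounded away from zero,
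\item $\abs{E\cap\{|\nabla u|<\delta\}}\ge c_n\norm{w}_{L^\infty(\Omega)}^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two cases are symmetric, and we take $w=(u-\varphi)_+$. By \eqref{eq:chain},
$$
Dw=\kappa\,(Du-\nabla\varphi\,dx),\qquad\text{where }\kappa=\int_0^1\chi_{\{u^t>\varphi\}}\,dt.
$$
Since $\kappa=\chi_E$ almost everywhere, we have
$$
f(D(u-w))=(1-\kappa)f(Du)+\chi_Ef(\nabla\varphi)\,dx.
$$
Thus minimality gives $\int\kappa\,df(Du)\le F(a)|E|$. By the last claim of Lemma \ref{lem:convex}, and since $F(a)\to0$ as $a\to0$, we can choose $a$ so that
\begin{equation}\label{eq:small-excess}
\int\kappa\,de_{\delta/4}\le\frac\delta4|E|.
\end{equation}
This implies (i), because $\kappa=1$ in $U$.

From \eqref{eq:split} and \eqref{eq:small-excess} we get $\int\kappa\,d|Du|\le\delta|E|/2$. Hence $|\nabla u|<\delta$ on at least half of $E$, and $|Dw|(\Omega)\le|E|$. The same holds with $\varphi+s$ in place of $\varphi$, for any $s\ge0$. Thus, by the Sobolev inequality, the function $M(s)=\int(w-s)_+\,dx$ satisfies
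$$
M(s)\le C_n\abs{\{w>s\}}^{1+1/n}=C_n(-M'(s))^{1+1/n}
$$
for almost every $s>0$. It follows that $(M^{1/(n+1)})'\le-c_n$ almost everywhere in $(0,\norm{w}_{L^\infty})$. Therefore
$$
c_n\norm{w}_{L^\infty}^{n+1}\le M(0)\le\norm{w}_{L^\infty}|E|,
$$
and (ii) follows.
\end{proof}

\section{Decay of the excess and the Liouville theorem}\label{sec:main}

We proceed in two stages. First we show that the excess of an almost flat minimizer is controlled, with a small factor, by the excess at a lower level in a larger ball. Then we iterate this estimate and blow down. In the next lemma, $C$ denotes a constant that depends only on $n$, $f$ and $\tau$, and may vary between occurrences.

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:N}, and let $\tau\in(0,1]$. There exist $\tau'\in(0,\tau/4)$ and $C>0$ such that if $u$ is a minimizer in $B_5$ and $|u|\le\eps\le\tau'$, then
\begin{equation}\label{eq:decay}
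e_\tau(B_1)\le C\eps\,e_{\tau'}(B_4).
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta$ and $c$ from Lemma \ref{lem:convex}, and for this $\delta$ take $a$ from Lemma \ref{lem:comparison}. We set $b=a/4$ and $\tau'=b/24$. By a \emph{step size} we mean a number $\rho=2^j$, $j\in\mathbb Z$, with $\rho<2\eps/b$. In particular, $\rho<1/12$.

For each step size we fix a smooth even function $\gamma_\rho$, compactly supported in $B_{3\rho}$, such that $0\le\gamma_\rho\le\rho^{-n}$ and $\gamma_\rho=\rho^{-n}$ in $B_{2\rho}$. We also fix an odd function $\Phi_\rho\in C^1(\R)$ with $0\le\Phi_\rho'\le1$ and
$$
\Phi_\rho'(s)=
\begin{cases}
1&\text{if }\ b\rho/2\le|s|\le4b\rho,\\
0&\text{if }\ |s|\le b\rho/4\ \text{ or }\ |s|\ge5b\rho.
\end{cases}
$$
Observe that $|\Phi_\rho|\le\rho$. The points $y$ and $x$ will be paired with the weight
$$
k_\rho(y,x):=\gamma_\rho(x-y)\int_0^1\Phi_\rho'\big(u^t(y)-u(x)\big)\,dt,
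$$
and the total weight of the almost flat partners of $y$ is
$$
P_\rho(y):=\int_{\{|\nabla u|<\delta\}}k_\rho(y,x)\,dx.
$$
We will prove that
\begin{equation}\label{eq:partners}
\sum_\rho P_\rho(y)\ge c_nb^n\qquad\text{for $e_\tau$-almost every }y\in B_1,
\end{equation}
and that for every step size
\begin{equation}\label{eq:one-scale}
\int_{B_1}P_\rho\,de_\tau\le C\rho\,e_{\tau'}(B_4).
\end{equation}
Since the sum of all step sizes is at most $4\eps/b$, these two estimates imply \eqref{eq:decay}.

\smallskip
\noindent{\bf Step 1: Choice of the step size.}
Let $\Sigma$ be the relatively closed set of those $y\in B_1$ for which there is $s\in\R$ with
\begin{equation}\label{eq:cone}
|u(x)-s|\le2b|x-y|\qquad\text{for almost every }x\in B_5.
\end{equation}
At such a point $s$ is the approximate limit of $u$, and these limits define a $2b$-Lipschitz function on $\Sigma$. Let $\ell$ be a $2b$-Lipschitz extension of it to $\R^n$. The derivative of a $BV$ function vanishes on the set where its approximate limit exists and equals zero, see \cite[Proposition 3.92]{ambrosiofp00}. Hence $Du=\nabla\ell\,dx$ on $\Sigma$. Since $2b<\tau$, we get $e_\tau(\Sigma)=0$.

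Now let $y\in B_1\setminus\Sigma$ and $|s|\le\eps$. Since \eqref{eq:cone} fails, there is $\rho=2^j$ such that
$$
\esssup_{B_\rho(y)\cap B_5}|u-s|>b\rho.
$$
Any such $\rho$ is a step size, and we take the largest one. By maximality,
\begin{equation}\label{eq:stopping}
|u(x)-s|\le2b\max\{\rho,|x-y|\}\qquad\text{for almost every }x\in B_5.
\end{equation}
Suppose that $\esssup_{B_\rho(y)}(u-s)>b\rho$, the other case being symmetric. We apply Lemma \ref{lem:comparison} with
$$
\varphi(x)=s+\frac{b\rho}2+4b\,(|x-y|-\rho)_+,\qquad w=(u-\varphi)_+.
$$
By \eqref{eq:stopping}, the function $w$ vanishes outside $B_{2\rho}(y)$, and $b\rho/2<u-s\le4b\rho$ in $\{w>0\}$. Moreover, $\norm{w}_{L^\infty}\ge b\rho/2$. Therefore
$$
\int_{\{|\nabla u|<\delta\}}\gamma_\rho(x-y)\,\Phi_\rho'(s-u(x))\,dx\ge c_nb^n.
$$
Thus, for every $|s|\le\eps$, the sum of these integrals over all step sizes is at least $c_nb^n$. Taking $s=u^t(y)$ and integrating in $t$, we obtain \eqref{eq:partners}.

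\smallskip
\noindent{\bf Step 2: The competitor.}
From now on $\rho$ is fixed, and we drop it from the subscripts. For $x\in B_4$ define
$$
T(x):=\int\gamma(x-y)\,\Phi\big(u(y)-u(x)\big)\,dy.
$$
We differentiate under the integral sign. When the derivative falls on $\Phi$ we use \eqref{eq:chain}. When it falls on $\gamma$, we integrate by parts in $y$ and then use \eqref{eq:chain}. This gives
\begin{equation}\label{eq:DT}
DT=Z\,dx-m\,Du,
\end{equation}
where
$$
Z(x):=\int k(y,x)\,dDu(y),\qquad m(x):=\int k(x,y)\,dy.
$$
We have $0\le m\le C_n$ and $|T|\le C_n\rho$. Since $k(x,y)=k(y,x)$ for almost every pair $(x,y)$, it also holds
\begin{equation}\label{eq:mass}
\int k(y,x)\,dy=m(x)\qquad\text{for almost every }x.
\end{equation}

If $|h|<3\rho$, then $2\tau'|h|<b\rho/4$. Thus \eqref{eq:split} and Lemma \ref{lem:truncation}\,(ii) give
\begin{equation}\label{eq:active}
\abs{\{x\in B_3:\ |u(x+h)-u(x)|>b\rho/4\}}\le Ce_{\tau'}(B_4).
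\end{equation}
Both $\Phi$ and $\Phi'$ vanish on $[-b\rho/4,b\rho/4]$, and hence
\begin{equation}\label{eq:m-T}
\int_{B_3}\Big(m+\frac{|T|}\rho\Big)\,dx\le Ce_{\tau'}(B_4).
\end{equation}

We localize $T$ by a function $\eta\in C^1_c(B_2)$ with $0\le\eta\le1$, $|\nabla\eta|\le3$, and $\eta=1$ in $B_{3/2}$. As $f$ may grow arbitrarily fast, we need a second perturbation to absorb the term $T\nabla\eta$. By Lemma \ref{lem:truncation}\,(i), there is a Lipschitz function $g$ such that
\begin{equation}\label{eq:g}
|g|\le\eps,\qquad|\nabla g|\le C_n,\qquad\abs{B_3\cap\{u\ne g\}}\le Ce_{\tau'}(B_4).
\end{equation}
Let $\psi(x)=(|x|-2)_+$ and
$$
S:=(u-g-\psi)_+-(g-\psi-u)_+.
$$
Then $S=u-g$ in $B_2$, and $S=0$ outside $B_{5/2}$. By \eqref{eq:chain} we can write
$$
DS=\lambda\,(Du-p\,dx)
$$
with Borel functions $0\le\lambda\le2$ and $|p|\le C_n$. Here $\lambda=1$ and $p=\nabla g$ in $B_2$. Moreover, $\lambda=0$ outside $B_{5/2}$, and almost everywhere in $\{u=g\}\setminus B_2$.

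For small $\theta>0$, our competitor is
$$
v:=u+\theta\,(\eta T-\rho S).
$$
It agrees with $u$ outside $B_{5/2}$. Set $\tilde p=p+\rho^{-1}T\nabla\eta$, so that $|\tilde p|\le C_n$. Since $\lambda=1$ on the support of $\eta$, we get from \eqref{eq:DT} that
\begin{equation}\label{eq:Dv}
Dv=(1-\theta\eta m-\theta\rho\lambda)\,Du+\theta\eta Z\,dx+\theta\rho\lambda\,\tilde p\,dx.
\end{equation}
In particular, $v\in X$. We take $\theta$ so small that the coefficient of $Du$ is nonnegative.

\smallskip
\noindent{\bf Step 3: Cancellation.}
By \eqref{eq:Dv}, for almost every $x$ we have
\begin{align*}
\nabla v(x)={}&(1-\theta\eta m-\theta\rho\lambda)\nabla u(x)+\theta\eta\int k(y,x)\nabla u(y)\,dy+\theta\rho\lambda\,\tilde p\\
&+\theta\eta\int k(y,x)\,dD^su(y),
\end{align*}
where $\eta$, $m$, $\lambda$ and $\tilde p$ are evaluated at $x$. By \eqref{eq:mass}, the first line is a convex combination. Choose $q\in\partial f(\nabla v(x))$, and let
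$$
L(\xi)=f(\nabla v(x))+q\cdot(\xi-\nabla v(x)).
$$
Since $L$ is affine, it follows that
\begin{align*}
f(\nabla v(x))={}&(1-\theta\eta m-\theta\rho\lambda)L(\nabla u(x))+\theta\eta\int k(y,x)L(\nabla u(y))\,dy+\theta\rho\lambda L(\tilde p)\\
&+\theta\eta\int k(y,x)\,q\cdot dD^su(y).
\end{align*}
We always have $L(\xi)\le f(\xi)$ and $q\cdot\xi\le f^\infty(\xi)$. If $|\nabla v(x)|\le\delta$, then in the two integrals we can use the stronger inequalities \eqref{eq:gain} and \eqref{eq:gain-sing}. Hence
\begin{align*}
f(\nabla v(x))\le{}&(1-\theta\eta m-\theta\rho\lambda)f(\nabla u(x))+\theta\eta\int k(y,x)\,df(Du)(y)+\theta\rho\lambda f(\tilde p)\\
&-c\,\theta\eta\,\chi_{\{|\nabla v(x)|\le\delta\}}\int k(y,x)\,de_\tau(y).
\end{align*}
For the singular parts, \eqref{eq:Dv} gives
$$
f^\infty(D^sv)=(1-\theta\eta m-\theta\rho\lambda)f^\infty(D^su).
$$
We integrate these two relations over $\overline B_3$, add them, and use the minimality of $u$. After dividing by $\theta$ and recalling that $m(y)=\int k(y,x)\,dx$, we arrive at
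\begin{equation}\label{eq:key}
c\int\eta(x)\,\chi_{\{|\nabla v(x)|\le\delta\}}\int k(y,x)\,de_\tau(y)\,dx\le I+J,
\end{equation}
where
\begin{align*}
I&:=\int\Big(\int k(y,x)\big(\eta(x)-\eta(y)\big)\,dx\Big)\,df(Du)(y),\\
J&:=\rho\int\lambda\,\big(f(\tilde p)-f(\nabla u)\big)\,dx.
\end{align*}
Thus the exchanged energies have canceled up to the oscillation of $\eta$.

The right hand side of \eqref{eq:key} does not depend on $\theta$, and $\nabla v\to\nabla u$ almost everywhere as $\theta\to0$. Since $\eta=1$ in $B_{1+3\rho}$, Fatou's lemma gives
$$
c\int_{B_1}P_\rho\,de_\tau\le I+J.
$$

\smallskip
\noindent{\bf Step 4: Error terms.}
We have $|\eta(x)-\eta(y)|\le9\rho$ whenever $k(y,x)\neq0$. By \eqref{eq:split} and \eqref{eq:m-T},
$$
I\le9\rho\int_{B_3}m\,df(Du)\le C\rho\Big(e_{\tau'}(B_3)+\int_{B_3}m\,dx\Big)\le C\rho\,e_{\tau'}(B_4).
$$
Next we estimate the integrand of $J$ from above. In $\{u\ne g\}$ it is at most $C$, and in $\{u=g\}\setminus B_2$ it vanishes almost everywhere. Almost everywhere in $\{u=g\}\cap B_2$ we have $p=\nabla g=\nabla u$. Since $f$ is locally Lipschitz, there the integrand is at most $C|T|/\rho$. Thus \eqref{eq:m-T} and \eqref{eq:g} yield
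$$
J\le C\rho\,e_{\tau'}(B_4).
$$
This proves \eqref{eq:one-scale} and completes the proof.
\end{proof}

By iterating the lemma, we obtain an estimate with an error smaller than any power of the flatness.

\begin{theorem}\label{thm:flat}
Assume \eqref{eq:N}, and let $\tau\in(0,1]$ and $N\in\N$. There exist $\eps_0>0$ and $C>0$, depending only on $n$, $f$, $\tau$ and $N$, such that the following holds. If $u$ is a minimizer in $B_1$ and $|u|\le\eps$ with $0<\eps\le\eps_0$, then
\begin{equation}\label{eq:flat}
e_\tau(B_{1/2})\le C\eps^N.
\end{equation}
Moreover, for almost every $x,y\in B_{1/4}$, it holds
\begin{equation}\label{eq:lip}
|u(x)-u(y)|\le\tau|x-y|+C\eps^N.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau_0=\tau$, and let $\tau_{j+1}=\tau_j'$ be given by Lemma \ref{lem:decay}. Set $r=4^{-N}/10$, and let $z\in B_{1/2}$. If $\eps_0$ is small, we can apply the rescaled lemma in the balls centered at $z$ with radii $r,4r,\dots,4^{N-1}r$. This gives
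$$
e_\tau(B_r(z))\le C\eps^Ne_{\tau_N}(B_{1/10}(z))\le C\eps^Ne_{\tau_N}(B_{3/4}).
$$
Next we use Lemma \ref{lem:comparison}\,(i) with $\delta=4\tau_N$ and
$$
\varphi(x)=-2\eps+a\,(|x|-3/4)_+.
$$
If $24\eps_0\le a$, then $(u-\varphi)_+$ vanishes outside $B_{7/8}$, and it is at least $\eps$ in $B_{3/4}$. Hence $e_{\tau_N}(B_{3/4})\le|B_1|$. Covering $B_{1/2}$ by balls of radius $r$, we obtain \eqref{eq:flat}.

To prove \eqref{eq:lip}, we apply \eqref{eq:flat} with a small level $\sigma$ in place of $\tau$, and with $nN$ in place of $N$. By Lemma \ref{lem:truncation}\,(i), rescaled to $B_{1/2}$, there is a $C_n\sigma$-Lipschitz function $g$ such that $|g|\le\eps$ and
$$
\abs{B_{3/8}\cap\{u\ne g\}}\le C\eps^{nN}.
$$
We choose $\sigma$ so that $(C_n+1)\sigma\le\min\{\tau,a\}$, where $a$ now corresponds to $\delta=1$ in Lemma \ref{lem:comparison}. Let $\varphi_\pm=g\pm\sigma(|x|-1/4)_+$. If $32\eps_0\le\sigma$, then $(u-\varphi_+)_+$ and $(\varphi_--u)_+$ vanish outside $B_{5/16}\cap\{u\ne g\}$. By Lemma \ref{lem:comparison}\,(ii), both functions are at most $C\eps^N$. Thus $|u-g|\le C\eps^N$ almost everywhere in $B_{1/4}$, and \eqref{eq:lip} follows.
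\end{proof}

We are now ready to characterize the integrands with the Liouville property.

\begin{theorem}\label{thm:liouville}
Let $n\ge1$, and let $f:\R^n\to\R$ be convex. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item There is no $\xi\ne0$ such that $f$ is affine on $[0,\xi]$.
\item Every entire minimizer of \eqref{eq:functional} that satisfies $|u(x)|\le M(1+|x|)^\alpha$ almost everywhere, for some $M>0$ and $\alpha\in[0,1)$, is constant.
\item Every smooth bounded entire minimizer of \eqref{eq:functional} is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $u$ be as in (ii). Fix $\tau\in(0,1]$ and an integer $N>n/(1-\alpha)$. For $R\ge1$, the function $u(Rx)/R$ is a minimizer in $B_1$ bounded by $\eps=2MR^{\alpha-1}$. Hence, for large $R$, Theorem \ref{thm:flat} gives
$$
e_\tau(B_{R/2})\le CR^n\,(2MR^{\alpha-1})^N.
$$
The right hand side tends to zero as $R\to\infty$, so $e_\tau=0$. By \eqref{eq:split} we have $|Du|\le\tau\,dx$ for every $\tau\in(0,1]$, and thus $u$ is constant.

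Clearly (ii) implies (iii). Finally, suppose that $f$ is affine on $[0,\xi]$ for some $\xi\ne0$. After subtracting an affine function that supports $f$ at $\xi/2$, we have $f\ge0$ in $\R^n$ and $f=0$ on $[0,\xi]$. The gradient of $u(x)=\arctan(\xi\cdot x)$ lies on this segment. Thus $u$ has zero energy and is an entire minimizer, so that (iii) fails.
\end{proof}

\begin{remark}
We can apply Theorems \ref{thm:flat} and \ref{thm:liouville} to the integrand $f(\nu+\cdot)$ and the function $u(x)-\nu\cdot x$. It follows that $f$ is strictly convex if and only if, for every $\nu\in\R^n$, all entire minimizers satisfying $|u(x)-\nu\cdot x|\le M(1+|x|)^\alpha$ with $\alpha<1$ are affine. This covers, for instance, $f(\xi)=\sum_i|\xi_i|^{p_i}$ with arbitrary exponents $p_i>1$. It also covers the area of graphs $f(\xi)=\Psi(-\xi,1)$ for an arbitrary strictly convex norm $\Psi$ on $\R^{n+1}$.
\end{remark}

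\begin{remark}
A bound from one side is not enough. The separation of variables used in \cite{giaquinta87, marcellini91} leads to the nonnegative function
$$
u(x',x_5)=\frac{x_5^2}{\sqrt3\,(1+|x'|^2)},\qquad x'\in\R^4.
$$
Since $\Delta_{x'}(1+|x'|^2)^{-1}=-8(1+|x'|^2)^{-3}$, it solves $\Delta_{x'}u+\partial_5\big((\partial_5u)^3\big)=0$. Hence it is an entire minimizer for the strictly convex integrand $|\xi'|^2/2+\xi_5^4/4$.

It is also essential that $f$ does not depend on $x$, since $\arctan x_1$ minimizes $\int(1+x_1^2)|\nabla u|^2\,dx$. Our argument does not decide whether the growth condition in Theorem \ref{thm:liouville}\,(ii) can be relaxed to $u(x)=o(|x|)$.
\end{remark}

\section{Monotone equations}\label{sec:pde}

In this section we consider locally Lipschitz weak solutions of
\begin{equation}\label{eq:pde}
\dive A(\nabla u)=0.
\end{equation}
Here $A:\R^n\to\R^n$ is continuous and monotone, that is, $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge0$ for all $\xi,\zeta\in\R^n$. The field $A$ need not be a gradient. After subtracting a constant, we assume that $A(0)=0$. The counterpart of \eqref{eq:N} is
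\begin{equation}\label{eq:NA}
A(\xi)\cdot\xi>0\qquad\text{for all }\xi\ne0.
\end{equation}
First we state a substitute for Lemma \ref{lem:convex}.

\begin{lemma}\label{lem:monotone}
Assume \eqref{eq:NA}, and let $\tau\in(0,1]$. There exist $\delta\in(0,\tau/2]$ and $c>0$ such that, for $|\zeta|\le\delta$ and $|\xi|\ge\tau$, it holds
$$
(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge c\,(|A(\xi)|+|\xi|).
$$
\end{lemma}

\begin{proof}
Let $m=\min_{|\omega|=1}A(\tau\omega)\cdot\omega>0$. By monotonicity, $A(\xi)\cdot\xi\ge m|\xi|$ for $|\xi|\ge\tau$. Choose $s\in(0,\tau]$ so that $|A|\le m/2$ in $\overline B_s$. For $|z|=s$, monotonicity gives
$$
A(\xi)\cdot z\le A(\xi)\cdot\xi-A(z)\cdot(\xi-z)\le A(\xi)\cdot\xi+m|\xi|\le2A(\xi)\cdot\xi.
$$
Thus $s|A(\xi)|\le2A(\xi)\cdot\xi$, and there is $c>0$ such that
$$
A(\xi)\cdot\xi\ge2c\,(|A(\xi)|+|\xi|)\qquad\text{for }|\xi|\ge\tau.
$$
Since $A(\zeta)\cdot\zeta\ge0$, it suffices to choose $\delta\le\min\{c,\tau/2\}$ so that $|A|\le c$ in $\overline B_\delta$.
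\end{proof}

\begin{theorem}\label{thm:pde}
Let $A:\R^n\to\R^n$ be continuous and monotone, with $A(0)=0$. If \eqref{eq:NA} holds, then every locally Lipschitz weak solution of \eqref{eq:pde} in $\R^n$ that satisfies $|u(x)|\le M(1+|x|)^\alpha$, for some $M>0$ and $\alpha\in[0,1)$, is constant. If \eqref{eq:NA} fails, then \eqref{eq:pde} has a smooth bounded nonconstant weak solution in $\R^n$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:NA}, and define the excess by
$$
e_\tau:=\big(|A(\nabla u)|+|\nabla u|\big)\chi_{\{|\nabla u|>\tau\}}\,dx.
$$
It still satisfies $|Du|\le\tau\,dx+e_\tau$, and it scales as before. In Sections \ref{sec:prelim} and \ref{sec:main}, minimality was used only to obtain \eqref{eq:small-excess} and \eqref{eq:one-scale}. We verify these two estimates, using Lemma \ref{lem:monotone} in place of Lemma \ref{lem:convex}. Denote $A_1=\max_{|\xi|\le1}|A(\xi)|$.

\smallskip
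\noindent{\bf Step 1: Comparison.}
Let $\delta$, $\varphi$, $w$ and $E$ be as in Lemma \ref{lem:comparison}. Testing the equation with $w$, we get
$$
\int_EA(\nabla u)\cdot\nabla u\,dx=\int_EA(\nabla u)\cdot\nabla\varphi\,dx\le a\int_E|A(\nabla u)|\,dx.
$$
Thus Lemma \ref{lem:monotone} with $\tau=\delta/4$ and $\zeta=0$ gives
$$
c\,e_{\delta/4}(E)\le a\,\big(e_{\delta/4}(E)+A_1|E|\big).
$$
For small $a$ this implies \eqref{eq:small-excess}, and hence the conclusions of Lemma \ref{lem:comparison}.

\smallskip
\noindent{\bf Step 2: Cancellation.}
We use the notation from the proof of Lemma \ref{lem:decay}. For $|h|<3\rho$, set
$$
w_h(x)=u(x+h)-u(x),\qquad W_h(x)=A(\nabla u(x+h))-A(\nabla u(x)).
$$
Then $\dive W_h=0$ in $B_4$. Let $E_h$ be the set in \eqref{eq:active}. Testing with $\eta\,\Phi(w_h)$, we obtain
\begin{align*}
\int\eta\,\Phi'(w_h)\,W_h\cdot\nabla w_h\,dx
&=-\int\Phi(w_h)\,W_h\cdot\nabla\eta\,dx\le3\rho\int_{E_h}|W_h|\,dx\\
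&\le6\rho\,\big(e_{\tau'}(B_4)+A_1|E_h|\big)\le C\rho\,e_{\tau'}(B_4).
\end{align*}
The integrand on the left is nonnegative. If $|\nabla u(x)|<\delta$, then by Lemma \ref{lem:monotone} the quantity $W_h(x)\cdot\nabla w_h(x)$ is at least $c$ times the density of $e_\tau$ at $x+h$. Multiplying by $\gamma(h)$, integrating in $h$ and substituting $y=x+h$, we get \eqref{eq:one-scale}.

Consequently Lemma \ref{lem:decay} and Theorem \ref{thm:flat} hold for solutions of \eqref{eq:pde}. The first claim now follows by the blow-down in the proof of Theorem \ref{thm:liouville}.

\smallskip
\noindent{\bf Step 3: Necessity.}
Suppose that $A(\xi)\cdot\xi=0$ for some $\xi\ne0$. By monotonicity, $A(t\xi)\cdot\xi=0$ for all $t\in[0,1]$. For $u(x)=\arctan(\xi\cdot x)$, the field $A(\nabla u)$ depends only on $\xi\cdot x$ and is orthogonal to $\xi$. Hence it is divergence free.
\end{proof}

\appendix

\section{Lipschitz truncation and translations}\label{sec:appendix}

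For the convenience of the reader, we prove two standard estimates in the form used above. The first one is a version of the truncation in \cite{acerbif84}.

\begin{lemma}\label{lem:truncation}
Let $u\in BV(B_4)$ with $|u|\le\eps\le\tau$. Assume that $|Du|\le\tau\,dx+\mu$, where $\mu$ is a finite nonnegative measure on $B_4$.
\begin{enumerate}[(i)]
\item There is a $C_n\tau$-Lipschitz function $g$ on $\R^n$ such that $|g|\le\eps$ and
$$
\abs{B_3\cap\{u\ne g\}}\le C_n\,\mu(B_4)/\tau.
$$
\item If $|h|<1/2$, then
$$
\abs{\{x\in B_3:\ |u(x+h)-u(x)|>2\tau|h|\}}\le\mu(B_4)/\tau.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the set of Lebesgue points $x\in B_3$ of $u$ such that $\mu(B_r(x))\le\tau|B_r|$ for all $r\le1$. By the weak type estimate for the maximal function, $|B_3\setminus H|\le C_n\mu(B_4)/\tau$. For $x\in H$ and $r\le1$ we have $|Du|(B_r(x))\le2\tau|B_r|$. Applying the Poincar\'e inequality in the balls $B_{2^{-j}r}(x)$ and summing, we get
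$$
\frac1{|B_r|}\int_{B_r(x)}|u(z)-u(x)|\,dz\le C_n\tau r.
$$
For $x,y\in H$ with $|x-y|\le1/2$, we take $r=2|x-y|$ and obtain $|u(x)-u(y)|\le C_n\tau|x-y|$. If $|x-y|>1/2$, the same bound follows from $|u|\le\tau$. We get $g$ by extending $u|_H$ to a Lipschitz function on $\R^n$ with the same constant, and truncating it at the levels $\pm\eps$. This proves (i).

Next, the mollifications $u_j$ and $\mu_j$ of $u$ and $\mu$ satisfy $|\nabla u_j|\le\tau+\mu_j$ in $B_{7/2}$. Integrating along segments and letting $j\to\infty$, we find that
$$
\int_{B_3}\big(|u(x+h)-u(x)|-\tau|h|\big)_+\,dx\le|h|\,\mu(B_4).
$$
Now (ii) follows from Chebyshev's inequality.
\end{proof}

\end{document}
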